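# The gradient expansion of the dynamo effect: convergence to all orders and an infrared threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamo equation rests on an expansion of the mean electromotive force in gradients of the mean magnetic field. For homogeneous Gaussian flows with exponential time correlations, we prove that this expansion converges if the Kubo number is at most 1/16. The bounds are uniform in the limit of perfect conductivity. We then show that the expansion can fail at arbitrarily small Reynolds numbers. If a helical flow is also stirred, however weakly, below a critical wavenumber $q_c\simeq|\alpha|/(\nu+\eta)$, then for all but a very sparse set of stirring amplitudes a uniform field produces an exponentially growing mean electromotive force. The threshold is sharp when $\nu>\eta$.

---

The large-scale magnetic fields of stars and galaxies are usually attributed to helical random motions. While the field is too weak to affect the velocity $\mathbf u$, it obeys the linear induction equation

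$$\partial_t\mathbf B=\nabla\times(\mathbf u\times\mathbf B)+\eta\nabla^2\mathbf B. \tag{1}$$

For $\langle\mathbf u\rangle=0$, averaging gives

$$\partial_t\langle\mathbf B\rangle=\nabla\times\langle\mathbf u\times\mathbf B\rangle+\eta\nabla^2\langle\mathbf B\rangle. \tag{2}$$

The two-scale theory [1] closes this equation by postulating

$$\langle\mathbf u\times\mathbf B\rangle_i=\alpha_{ij}\langle B_j\rangle+\beta_{ijl}\,\partial_l\langle B_j\rangle+\cdots. \tag{3}$$

Basu and Bhattacharjee [2] argued for (3) by an operator product expansion. They computed $\alpha$ and $\beta$ at tree level for a randomly forced fluid and classified the loop corrections, but did not control the sum of the loops or the sum of the gradients.

The closure is well understood for periodic flows [3], and for flows that are white in time [4] or renew at fixed instants [5]. For stationary random flows with a finite correlation time, the calculations known to us stop at low order [6]. At $\eta=0$, the convergence of Moffatt's Lagrangian expressions for $\alpha$ and $\beta$ was left in doubt [7] and has been studied numerically [8]. Objections to (3) have centred on small-scale dynamo action at high magnetic Reynolds number [9]. Simulations also show that dynamo-generated fields can spoil measurements of $\alpha$ [10].

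In this letter we sum both series, and then locate a threshold beyond which $\alpha$ does not exist. We adjoin the state of the flow to the unknown, as Pillet and Kang and Schenker did for Markov Schrödinger equations [11], and as is customary for tracers in Gaussian flows [12].

We take $\mathbf u$ to be a centred, incompressible Gaussian field on $\mathbb R^3$ with

$$\langle u_i(\mathbf x,t)u_j(\mathbf y,s)\rangle=\int d^3q\,R_{ij}(\mathbf q)\,e^{i\mathbf q\cdot(\mathbf x-\mathbf y)-\gamma(\mathbf q)|t-s|}. \tag{4}$$

Here $R$ vanishes for $q>\Lambda$, and $\gamma$ is even, positive and bounded on the support of $R$. Both $U^2=\int\operatorname{tr}R$ and $\int\operatorname{tr}R/\gamma$ are finite.

"Isotropic" will mean invariant under proper rotations. In that case $R$ has eigenvalues $R_\pm$ on the unit helical vectors defined by $i\mathbf q\times\mathbf e_\pm=\pm q\,\mathbf e_\pm$. The tree-level flow of [2] solves the Stokes equation with white forcing of spectrum $D_1(\delta_{ij}-\hat q_i\hat q_j)+iD_2\epsilon_{ijl}q_l$. It has $\gamma=\nu q^2$ and $R_\pm=(D_1\mp qD_2)/2\nu q^2$.

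For a seed field $\mathbf B_0e^{i\mathbf k\cdot\mathbf x}$ with $\mathbf k\cdot\mathbf B_0=0$, write

$$\mathbf B=e^{i\mathbf k\cdot\mathbf x}\mathbf b,\qquad \mathbf m(t)=\langle\mathbf b\rangle,\qquad \mathbf E(t)=\langle\mathbf u\times\mathbf b\rangle .$$

By spatial ergodicity, these are also the volume averages in almost every single realisation.

**Theorem 1.** *Suppose that $\gamma\ge\gamma_0>0$ on the support of $R$, and that the Kubo number $K=U\Lambda/\gamma_0$ is at most $1/16$. For $\eta\ge0$ put*

$$k_*=\min\{\gamma_0/(16U),\ \tfrac14(\gamma_0/\eta)^{1/2}\}.$$

*(i) There is a matrix $a(\mathbf k)$, holomorphic in the complex ball $|\mathbf k|<k_*$, with $\|a\|\le U/4$, such that for real $\mathbf k$ in this ball and all $t\ge0$*

$$|\mathbf E(t)-a(\mathbf k)\mathbf m(t)|\le\tfrac14U e^{-\gamma_0t/2}|\mathbf B_0|. \tag{5}$$

*(ii) As $\eta\to0$, every Taylor coefficient of $a$ converges to its value at $\eta=0$.*

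*(iii) For an isotropic flow, $a=\alpha-i\beta\,\mathbf k\times{}+O(k^2)$, with $\alpha=\alpha_0+O(K^3U)$ and $\beta=\beta_0+O(K^3U/r)$. Here $r=\min(\Lambda,k_*)$, the implied constants are absolute, and*

$$\alpha_0=-\frac13\int d^3q\,\frac{q(R_+-R_-)}{\gamma+\eta q^2},\qquad \beta_0=\frac13\int d^3q\,\frac{R_++R_-}{\gamma+\eta q^2}. \tag{6}$$

Let $a_n$ be the part of $a$ of degree $n$, and let the seed have its spectrum in $k\le\kappa k_*$ with $\kappa<1$. Cauchy's estimates and Plancherel's theorem turn (5) into

$$\Big\|\langle\mathbf u\times\mathbf B\rangle-\sum_{n<N}a_n(-i\nabla)\langle\mathbf B\rangle\Big\|_2\le\frac U4\Big[\frac{\kappa^N}{1-\kappa}\|\langle\mathbf B\rangle\|_2+e^{-\gamma_0t/2}\|\mathbf B(\cdot,0)\|_2\Big].$$

This is (3), with a geometric error bound at every order. In the proofs we choose units with $\Lambda=\gamma_0=1$, so that $K=U$.

*I. The exact evolution equation.* Let $\mathbf X(s)$ be the path of $d\mathbf X=\mathbf u\,ds+\sqrt{2\eta}\,d\mathbf w$ that ends at $\mathbf x$ at time $t$, where $\mathbf w$ is a Brownian motion. Let $\dot J=\nabla\mathbf u(\mathbf X(s),s)J$ with $J(0)=1$. Then $\mathbf B(\mathbf x,t)$ is the average over $\mathbf w$ of $J(t)\mathbf B(\mathbf X(0),0)$. We use this formula for all $\mathbf B_0\in\mathbb C^3$. It solves $\partial_t\mathbf B+\mathbf u\cdot\nabla\mathbf B=\mathbf B\cdot\nabla\mathbf u+\eta\nabla^2\mathbf B$.

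The flow preserves volume and $\mathbf u$ is homogeneous. So the derivatives of $\mathbf u$ at $(\mathbf X(s),s)$ have the same Gaussian law as at a fixed point [13]. By Jensen's inequality,

$$\big\langle e^{n\int_0^t|\nabla\mathbf u|ds}\big\rangle\le\big\langle e^{nt|\nabla\mathbf u(0,0)|}\big\rangle<\infty .$$

Hence $\mathbf b$ and its derivatives have all moments, locally uniformly in $t$ and $\eta$. By dominated convergence, $\mathbf m(t)$ and $\mathbf E(t)$ are continuous at $\eta=0$. From now on $\eta>0$ unless stated otherwise.

Let $\mathcal F=\bigoplus_{n\ge0}\mathcal F_n$ be the Wiener chaos decomposition of the square-integrable $\mathbb C^3$-valued functionals of $\mathbf u(\cdot,0)$. An element of $\mathcal F_n$ is a kernel in $n$ wave vectors $\mathbf q_1,\dots,\mathbf q_n$. The operator $\mathbf P=-i\nabla$ multiplies it by $\sum\mathbf q_i$. The Markov process $\mathbf u(\cdot,t)$ has generator $-G$, where $G$ multiplies by $\sum\gamma(\mathbf q_i)$. Both operators are bounded on each $\mathcal F_n$.

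Multiplication by a linear functional $\xi$ of $\mathbf u$, with spectral density $s$, splits into parts $\xi^\pm$ that raise and lower the degree. The Cauchy–Schwarz inequality gives

$$\|\xi^-F\|^2\le\Big(\int s/\gamma\Big)\|G^{1/2}F\|^2,\qquad \|\xi^\pm F\|^2\le(n+1)\Big(\int s\Big)\|F\|^2\quad(F\in\mathcal F_n). \tag{7}$$

Define

$$H(\mathbf k)=G+\eta(\mathbf P+\mathbf k)^2+i\mathbf u\cdot\mathbf P-W,\qquad WF=(F\cdot\nabla)\mathbf u-i(\mathbf k\cdot\mathbf u)F, \tag{8}$$

as a form on $\mathcal Q=D(G^{1/2})\cap D(\mathbf P)$. Incompressibility gives

$$(F_1,\mathbf u\cdot\mathbf PF_2)=(\mathbf PF_1,\mathbf u^-F_2)+(\mathbf u^-F_1,\mathbf PF_2).$$

Thus $i\mathbf u\cdot\mathbf P$ is skew. By (7), the form is bounded on $\mathcal Q$, and its real part plus a constant controls the norm of $\mathcal Q$. So $H(\mathbf k)$ is a holomorphic family of m-sectorial operators, of type (B) in the sense of [14]. This construction needs no lower bound on $\gamma$. It also applies to sums of independent flows.

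**Lemma.** *For real $\mathbf k$, the conditional mean $\Psi(t)=\langle\mathbf b(0,t)\mid\mathbf u(\cdot,t)\rangle$ equals $e^{-tH(\mathbf k)}\mathbf B_0$.*

*Proof.* Let $F$ have finite degree, and differentiate $\langle\overline{F(\mathbf u(\cdot,t))}\cdot\mathbf b(0,t)\rangle$ in time. Use the Markov property, and move the spatial derivatives onto $F$ by homogeneity. The result is the tridiagonal hierarchy $\dot\Psi_n=-(H\Psi)_n$, which the semigroup also solves.

Let $D$ be the difference of the two solutions, and $D^n$ its part of degree at most $n$. Only the coupling of $D_n$ to $D_{n+1}$ crosses this cut. By (7), with constants independent of $n$,

$$\begin{aligned}\tfrac12\tfrac{d}{dt}\|D^n\|^2&\le c\|D^n\|^2-\eta\|(\mathbf P+\mathbf k)D^n\|^2+c\sqrt{n+1}\,\big(\|(\mathbf P+\mathbf k)D_n\|+\|D_n\|\big)\|D_{n+1}\|\\&\le c'\|D^n\|^2+c'(n+1)\|D_{n+1}\|^2.\end{aligned}$$

Since $\sum_n\int_0^t\|D_n\|^2<\infty$, the time integral of the last term tends to zero along a subsequence. Gronwall's inequality gives $D=0$. ∎

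Write $\Psi=\mathbf m+\psi$ with $\psi\in\mathcal F'=\bigoplus_{n\ge1}\mathcal F_n$, and let $H'$ be the compression of $H$ to $\mathcal F'$. The operator $\mathbf u\cdot\mathbf P$ annihilates constants and is symmetric. Therefore

$$\dot{\mathbf m}=-\eta k^2\mathbf m+A\psi,\qquad\dot\psi=-H'\psi+C\mathbf m,\qquad\mathbf E=\langle\mathbf u\times\psi\rangle, \tag{9}$$

where $A\psi=\langle W\psi\rangle$ and $C\mathbf m=W\mathbf m$.

Call $F$ *solenoidal* if $(\mathbf P+\mathbf k)\cdot F=0$. For such $F$,

$$(W-i\mathbf u\cdot\mathbf P)F=i(\mathbf P+\mathbf k)\times(\mathbf u\times F),\qquad AF=i\mathbf k\times\langle\mathbf u\times F\rangle. \tag{10}$$

The first expression is again solenoidal, and the projection onto solenoidal vectors commutes with $G$ and $\mathbf P$. Hence the resolvents and semigroups of $H$ and $H'$ preserve solenoidal vectors.

*II. The sum of all loops.* Let $\mathbf k$ be complex with $|\mathbf k|<k_*$. Then $w=(1+|\mathbf k|)U\le1/8$, $\eta|\mathbf k|^2\le1/16$, and $\|A\|,\|C\|\le w$. On $\mathcal F'$ we have $G\ge1$, so (7) gives

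$$\operatorname{Re}(F,H'F)\ge\|G^{1/2}F\|^2-2w\|F\|\,\|G^{1/2}F\|-\eta|\mathbf k|^2\|F\|^2\ge\tfrac{11}{16}\|F\|^2. \tag{11}$$

Advection has dropped out of this estimate, and resistive damping has not been used. This is why the result is uniform in $\eta$.

We look for a $3\times3$ matrix $\Gamma$ such that

$$\Gamma=-\eta k^2+A\chi,\qquad\chi=\int_0^\infty e^{-\tau H'}Ce^{-\tau\Gamma}\,d\tau. \tag{12}$$

If $\|\Gamma\|\le1/8$, then $\|\chi\|\le\frac{16}9w\le2w$. The right side of the first equation then has norm at most $\frac1{16}+2w^2<\frac18$. Its Lipschitz constant in $\Gamma$ is at most $(\frac{16}9w)^2<\frac1{16}$. So there is a unique fixed point in this ball. It is holomorphic in $\mathbf k$, being a uniform limit of holomorphic iterates.

Integration by parts gives $H'\chi+\chi\Gamma=C$. By (9), the remainder $\varphi=\psi-\chi\mathbf m$ obeys

$$\dot\varphi=-(H'+\chi A)\varphi,\qquad\varphi(0)=-\chi\mathbf B_0,\qquad\dot{\mathbf m}=\Gamma\mathbf m+A\varphi. \tag{13}$$

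Since $\|\chi A\|\le1/32$, (11) yields $\|\varphi(t)\|\le2we^{-t/2}|\mathbf B_0|$. Put $a(\mathbf k)=\langle\mathbf u\times\chi\rangle$. Then $\|a\|\le2wU\le U/4$ and $\mathbf E-a\mathbf m=\langle\mathbf u\times\varphi\rangle$. This proves (i) for $\eta>0$.

Now write $\mathbf m=M(t)\mathbf B_0$ and $\mathbf E=\mathsf E(t)\mathbf B_0$. The last equation in (13) gives

$$\|e^{-t\Gamma}M(t)-1\|\le2w^2\int_0^\infty e^{-3s/8}ds\le\tfrac1{12}.$$

Hence $\|M^{-1}\|\le\frac{12}{11}e^{t/8}$ and $\|\mathsf EM^{-1}-a\|\le Ue^{-3t/8}$, uniformly in $\eta$. At fixed $t$, both $M$ and $\mathsf E$ are continuous at $\eta=0$. So $a(\mathbf k)$ converges for real $\mathbf k$ as $\eta\to0$, and by Vitali's theorem it converges locally uniformly in the complex ball. This proves (ii), and (i) for $\eta=0$.

*III. The $\alpha$ and $\beta$ terms.* Let $|\mathbf k|<r$. Write $H'=L+\eta k^2+V$ with $L=G+\eta(P^2+2\mathbf k\cdot\mathbf P)$. The operator $V$ changes the degree by one, and has norm $O(U)$ on degrees at most two. On $\mathcal F_1$ we have $\|L^{-1}\|\le2$.

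Put $\chi^0=L^{-1}C$. Then

$$H'(\chi-\chi^0)+(\chi-\chi^0)\Gamma=-V\chi^0-\chi^0A\chi=O(U^2).$$

Solving this by the integral in (12) gives $\chi-\chi^0=O(U^2)$. In particular, the degree-two part of $\chi$ is $O(U^2)$. The degree-one part of the identity $L(\chi-\chi^0)=-V\chi-\chi A\chi$ is therefore $O(U^3)$. Only degree one contributes to $a$, so $a=\langle\mathbf u\times\chi^0\rangle+O(U^4)$.

For an isotropic flow,

$$\langle\mathbf u\times\chi^0\rangle\mathbf m=\int d^3q\sum_{s=\pm}R_s\,\frac{\bar{\mathbf e}_s\times[\,i(\mathbf q\cdot\mathbf m)\mathbf e_s-i(\mathbf k\cdot\mathbf e_s)\mathbf m\,]}{\gamma+\eta(q^2+2\mathbf q\cdot\mathbf k)} .$$

Use $\bar{\mathbf e}_\pm\times\mathbf e_\pm=\pm i\hat{\mathbf q}$ and average over angles. The terms of order zero and one in $\mathbf k$ give (6). Cauchy's estimate on $|\mathbf k|<r$ bounds the error in $\beta$. Theorem 1 is proved. ∎

For the forced Stokes flow, (6) becomes

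$$\alpha_0=\frac{4\pi}{3\nu(\nu+\eta)}\int D_2\,dq,\qquad\beta_0=\frac{4\pi}{3\nu(\nu+\eta)}\int\frac{D_1}{q^2}\,dq .$$

These are the values of [2], up to the normalisation of Fourier integrals.

One may now ask whether the lower bound on $\gamma$ is only a technical convenience. It is not. A velocity wave of small wavenumber $q$ turns a uniform field into a field of wavenumber $q$. The $\alpha$ effect amplifies this field at a rate $|\alpha|q-\eta q^2$, while the wave forgets its phase only at the rate $\nu q^2$. For small enough $q$ the amplification wins.

To make this precise, fix $\nu,\eta>0$ and $\gamma=\nu q^2$. Let $\mathbf u_1$ be an isotropic flow with $\alpha_0\ne0$ whose spectrum lies in a shell $0<q_0\le q\le\Lambda$. Let $\mathbf v$ be an independent isotropic flow of type (4) without helicity, so that $R_+=R_-=S(q)$. Put

$$\mathbf u=\sigma\mathbf u_1+\delta\mathbf v .$$

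Below, $\alpha$ is the coefficient of $\sigma\mathbf u_1$ alone. For a uniform seed, $\mathbf m=\mathbf B_0$ at all times, and isotropy gives $\mathbf E=\alpha(t;\delta)\mathbf B_0$.

**Theorem 2.** *For all sufficiently small $\sigma>0$, depending only on $\mathbf u_1,\nu,\eta$, there is a wavenumber*

$$q_c=\frac{|\alpha|}{\nu+\eta}\,[1+O(\sigma^2)]$$

*with the following properties.*

*(a) Suppose that $\eta<\nu$, and that $S$ vanishes below some $q_{\min}>q_c$. Then for all small $\delta$ the conclusion of Theorem 1(i) holds, with different positive constants.*

*(b) Suppose that $S>0$ on a subset of $(0,q_c)$ of positive measure. Then there is $\theta_*>0$ such that, for each $\theta<\theta_*$,*

$$\limsup_{t\to\infty}t^{-1}\log|\alpha(t;\delta)|\ge\theta \tag{14}$$

*for all $\delta$ outside a set whose measure in $(0,\varepsilon)$ is $O(\varepsilon^N)$ for every $N$. If $S>0$ throughout $(0,q_c)$, we may take $\theta_*=\frac{\alpha^2}{4(\nu+\eta)}[1+O(\sigma^2)]$.*

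In case (b) the mean field is constant while the mean electromotive force is unbounded, so (3) fails at its first term. If $S$ vanishes near the origin, every diagram for $\alpha$ is nevertheless finite, because every intermediate state decays at least at the rate $\min\gamma$. Finiteness of the loop expansion therefore does not justify (3).

*IV. The response of the unperturbed flow.* Until $\mathbf v$ is introduced, $H,H',A,C$ refer to $\mathbf u^0=\sigma\mathbf u_1$, normalised so that $U=\sigma$. By Theorem 1(iii), $|\alpha|$ is of order $\sigma^2$. After a reflection we may assume $\alpha>0$. Implied constants may depend on $\mathbf u_1,\nu,\eta$.

For real $\mathbf p$, let $Z=(\zeta+H(\mathbf p))^{-1}$ and $Z'=(\zeta+H'(\mathbf p))^{-1}$, with $Z'$ extended by zero on constants. The term $i\mathbf p\cdot\mathbf u^0$ is now skew, so

$$\operatorname{Re}(F,H'F)\ge(1-2\sigma)\|F\|^2+\eta\|(\mathbf P+\mathbf p)F\|^2 .$$

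Thus $Z'$ and $(\mathbf P+\mathbf p)Z'$ are holomorphic and $O(1)$ for $\operatorname{Re}\zeta>-1/4$. Eliminating $\psi$ from (9) gives

$$ZF=Z'F+(1+Z'C)\,d^{-1}\big(\langle F\rangle+AZ'F\big),\qquad d=\zeta+\eta p^2-AZ'C. \tag{15}$$

By isotropy, $d$ is diagonal in the basis $\mathbf e_+,\mathbf e_-,\hat{\mathbf p}$, with entries $d_j$. At $\mathbf p=0$, (10) shows that $d=\zeta$. For $p\ge r/2$, the bound $\|AZ'C\|=O(\sigma^2(1+p)^2)$ gives

$$\operatorname{Re}d_j\ge\operatorname{Re}\zeta+\eta p^2/2 .$$

For $p\le r/2$, the matrix $\Gamma$ is diagonal in the same basis, with entries $\lambda_j(p)$. Equation (12) says that $d_j$ vanishes at $\zeta=\lambda_j$. Since $\partial_\zeta d_j=1+O(\sigma^2)$,

$$d_j=(\zeta-\lambda_j)[1+O(\sigma^2)]. \tag{16}$$

Take $\mathbf p$ along a fixed axis. Then $\lambda_j+\eta p^2$ is holomorphic and $O(\sigma^2)$ for complex $|p|<r$. A half-turn reversing the axis shows that $\lambda_-(p)=\lambda_+(-p)$ and that $\lambda_\parallel$ is even. Complex conjugation then shows that $\lambda_\pm$ are real for real $p$. By (10), $\Gamma(0)=0$ and $\lambda_+'(0)=\alpha$. Cauchy's estimates give, for $0\le p\le r/2$,

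$$\lambda_\pm=\pm\alpha p-[\eta+O(\sigma^2)]p^2,\qquad\lambda_\parallel=-[\eta+O(\sigma^2)]p^2,\qquad(\lambda_+/p)'=-\eta+O(\sigma^2). \tag{17}$$

Put $\theta(q)=\lambda_+(q)-\nu q^2$. By (17), it has a single zero $q_c$ in $(0,r/2]$ and is positive exactly on $(0,q_c)$. The value of $q_c$ and the maximum of $\theta$ are as stated in the theorem.

Now introduce $\mathbf v$. The chaos space becomes a tensor product. At $\delta=0$, on the sector with $n$ wave vectors $\mathbf q_i$ of $\mathbf v$, the full operator acts as

$$H\Big(\mathbf k+\sum\mathbf q_i\Big)+\nu\sum q_i^2 .$$

The coupling to $\mathbf v$ is a bounded form on $\mathcal Q$. So the full operator is a family of type (B) for small complex $(\mathbf k,\delta)$, with a uniform sector.

*V. Stirring above the threshold.* Let $\ell(p)=\max(\lambda_+(p),0)$ for $p\le r/2$, and $\ell(p)=0$ otherwise. By (15)–(17), for each $\varepsilon>0$ the resolvent $Z$ is bounded on $\operatorname{Re}\zeta\ge\ell(p)+\varepsilon$, uniformly in $\mathbf p$.

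Take $\mathbf k=0$, $n\ge1$ and $p=|\sum\mathbf q_i|$. We claim that $\ell(p)\le\nu q_c\sum q_i$.

- If $p\ge q_c$, then $\ell(p)\le\nu q_cp$, because $\lambda_+/p$ decreases.
- If $p<q_c$, then $n\ge2$. Since $\eta<\nu$, we have $\ell(p)\le\alpha q_c\le2\nu q_c^2$.

The claim follows in both cases. Consequently,

$$\nu\sum q_i^2-\ell(p)\ge\nu(q_{\min}-q_c)\,q_{\min}>0 .$$

So for some $\varepsilon>0$, the resolvent on all sectors with $n\ge1$ is uniformly bounded in $\operatorname{Re}z\ge-\varepsilon$. On the sector $n=0$, (15) shows that the only singularity there is a simple pole at $z=0$. Its residue has rank three, and its range is the graph of $\chi(0)$ over $\mathbb C^3$.

By analytic perturbation theory [14], for small $(\mathbf k,\delta)$ this residue continues to a holomorphic spectral projection of rank three. Its range is still the graph of a holomorphic map $\chi$ from $\mathbb C^3$ to vectors of mean zero. By sectoriality, the complementary part of the semigroup is $O(e^{-\varepsilon t/2})$. With $a=\langle\mathbf u\times\chi\rangle$, we obtain $\mathbf E-a\mathbf m=O(e^{-\varepsilon t/2})|\mathbf B_0|$. This proves (a).

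*VI. Stirring below the threshold.* Take $\mathbf k=0$ and a real unit vector $\mathbf B_0$. The function $\alpha(t;\delta)$ is holomorphic in a complex disc $|\delta|<\delta_0$, and is bounded there by $ce^{ct}$. Let $\alpha_2(t)$ be its coefficient of $\delta^2$. We first show that $\alpha_2$ grows exponentially. We then transfer this growth to the full function.

The coupling creates and absorbs a wave $(\mathbf q,\mathbf e_s)$ of $\mathbf v$ through

$$T_s^+F=i(\mathbf e_s\cdot\mathbf P)F-i(\mathbf q\cdot F)\mathbf e_s,\qquad T_s^-F=i(\bar{\mathbf e}_s\cdot\mathbf P)F+i(\mathbf q\cdot F)\bar{\mathbf e}_s .$$

Here $\mathbf P$ acts on functionals of $\mathbf u^0$. Direct substitution shows that $T_s^+$ maps vectors solenoidal at $0$ to vectors solenoidal at $\mathbf q$. Likewise, $T_s^-$ maps the latter to vectors that are solenoidal at $0$ and have mean zero. On these last vectors, $Z(0,z)=Z'(0,z)$ by (10) and (15). Also $Z(0,z)\mathbf B_0=z^{-1}\Phi$, where $\Phi=(1+Z'(0,z)C)\mathbf B_0$.

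Expanding the full resolvent to second order gives the Laplace transform of $\alpha_2$, for large $\operatorname{Re}z$:

$$z\hat\alpha_2(z)=\int d^3q\,S(q)\sum_{s=\pm}\mathbf B_0\cdot Y_s\,Z(\mathbf q,z+\nu q^2)\,T_s^+\Phi, \tag{18}$$

where

$$Y_sF=\langle\mathbf u^0\times Z'(0,z)T_s^-F\rangle-\bar{\mathbf e}_s\times\langle F\rangle .$$

Insert (15) into (18). By the bounds of part IV, every term is holomorphic in $\operatorname{Re}z>0$, locally uniformly in $z$ and uniformly in $\mathbf q$, except the term containing $d_+^{-1}$ with $q<q_c$. The two factors that multiply $d_+^{-1}$ are

$$Y_s(1+Z'C)\mathbf e_+=-\bar{\mathbf e}_s\times\mathbf e_++O(\sigma^2),$$

$$\bar{\mathbf e}_+\cdot\big(\langle T_s^+\Phi\rangle+AZ'T_s^+\Phi\big)=-i(\mathbf q\cdot\mathbf B_0)\,\delta_{s+}+O(\sigma^2q).$$

The first formula uses $T_s^-\mathbf e_+=0$ and $\|(\mathbf P+\mathbf q)Z'C\|+\|Z'C\|=O(\sigma)$. For the second, note that $T_s^+(\Phi-\mathbf B_0)$ is solenoidal, has mean zero and is $O(\sigma)$. By (10), $A$ has norm at most $\sigma q$ on solenoidal vectors.

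Together with (16), these formulas give

$$z\hat\alpha_2(z)=-\int_{q<q_c}d^3q\,\frac{qS(q)\,h(\mathbf q,z)}{z-\theta(q)}+(\text{a function holomorphic in }\operatorname{Re}z>0). \tag{19}$$

Here $h=(\hat{\mathbf q}\cdot\mathbf B_0)^2+O(\sigma^2)$ is bounded and holomorphic in $\operatorname{Re}z>-1/4$. Replacing $h(\mathbf q,z)$ by $h(\mathbf q,\theta(q))$ changes only the holomorphic part.

The integral is then the Cauchy transform of a complex measure on the real axis. The angular average of $\operatorname{Re}h$ is at least $1/4$, so the real part of this measure is positive. Its support extends up to

$$\theta_*=\operatorname*{ess\,sup}\{\theta(q):q<q_c,\ S(q)>0\}>0 .$$

By Stieltjes inversion, a Cauchy transform cannot be continued holomorphically through an interval that carries mass. So $\hat\alpha_2$ is not holomorphic in any half-plane $\operatorname{Re}z>\theta$ with $\theta<\theta_*$. There are therefore times $t_j\to\infty$ with

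$$\liminf_j t_j^{-1}\log|\alpha_2(t_j)|\ge\theta_* .$$

It remains to exclude cancellation by higher orders in $\delta$. The functions $g_j(\delta)=t_j^{-1}\log|\alpha(t_j;\delta)|$ are subharmonic and uniformly bounded above. Let $g=\limsup g_j$, and let $g^*$ be its upper semicontinuous regularisation. We use three classical results [15].

1. *Hartogs' lemma.* If $g\le\theta$ on a disc, then $\limsup_j\max g_j\le\theta$ on each compact subset of it.
2. *The Brelot–Cartan theorem.* The function $g^*$ is subharmonic, and $g=g^*$ outside a set of zero logarithmic capacity.
3. *Wiener's criterion.* If $g^*(0)>\theta$, the open set $\{g^*<\theta\}$ is thin at $0$. Its parts in the annuli $2^{-n}<|\delta|\le2^{1-n}$ then have capacities $c_n$ with $\sum n/\log(2/c_n)<\infty$.

Cauchy's estimate gives $\max_{|\delta|=\varepsilon}|\alpha(t_j;\delta)|\ge\varepsilon^2|\alpha_2(t_j)|$ for every small $\varepsilon$. By Hartogs' lemma, $g^*(0)\ge\theta_*$. For $\theta<\theta_*$, Wiener's criterion then gives $c_n=O(2^{-Nn})$ for every $N$.

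A subset of the real line has length at most four times its capacity. So the real $\delta\in(0,\varepsilon)$ with $g(\delta)<\theta$ form a set of measure $O(\varepsilon^N)$. All other $\delta$ satisfy (14). Theorem 2 is proved. ∎

*VII. The Navier–Stokes nonlinearity.* So far we have summed every diagram of [2] that contains no velocity self-interaction. For equilibrium forcing, the remaining diagrams can be included too.

In a periodic box of any size, let $\mathbf u$ be the stationary solution of the forced Navier–Stokes equation, Galerkin-truncated to a shell $q_0\le q\le\Lambda$. Choose the forcing so that $R_\pm=1/(c_1\pm c_2q)>0$. Sums replace integrals, and $\mathbf k$ is an arbitrary Bloch vector. *Then parts (i) and (ii) of Theorem 1 hold with the same constants, and with $\gamma_0=\nu q_0^2$.*

To see this, note that the Gaussian law with this spectrum has density proportional to $e^{-I}$, where $I$ is a combination of energy and helicity. The truncated Euler flow preserves $I$ and phase volume [16]. So this law remains invariant, and the derivative $\mathcal A$ along the Euler flow is skew on $\mathcal F$ and annihilates constants. Replacing $H$ by $H+\mathcal A$ changes neither $A$, nor $C$, nor (11). Only the Lemma and the holomorphy in $\mathbf k$ need new proofs.

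The operator $H+\mathcal A$ is elliptic on a finite-dimensional space. Suppose that $z+H+\mathcal A$, or its formal adjoint, annihilates some $F\in\mathcal F$, with $z>0$ large. Then $F$ is smooth. Test the equation against $f(I/n)^2F$, where $f$ is a smooth cutoff equal to one near zero. Both $\mathbf P$ and $\mathcal A$ annihilate $I$, so the only error comes from $G$, and it is $O(1/n)\|F\|^2$. Hence $F=0$.

Both operators are thus, after a shift, essentially m-accretive on $C_c^\infty$. The weak solution $\Psi$ is therefore the semigroup orbit. Finally, the $\mathbf k$-dependent terms of (8) are bounded from $\mathcal Q$ to $\mathcal F$, so they have relative bound zero. This gives holomorphy in $\mathbf k$, and part II applies unchanged. ∎

To conclude, the gradient expansion behind the dynamo equation converges for the flows (4) when $K\le1/16$, at every magnetic Reynolds number including infinity. Its leading coefficients are the tree-level ones up to an error $O(K^4)$. The expansion is not, however, a consequence of symmetry and of finite loop integrals: arbitrarily weak stirring below $q_c$ can destroy even the $\alpha$ term. Our results are kinematic and do not reach fully developed turbulence. We also do not know whether the exceptional set in Theorem 2(b) is empty.
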